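# Limits of planar Sobolev homeomorphisms between arbitrary Jordan domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Philippis and Pratelli characterised the $W^{1,p}$ closure of the diffeomorphisms of a square that fix its boundary, and showed that weak and strong limits coincide. We prove both statements for arbitrary finitely connected Jordan domains, with no boundary regularity. We treat prescribed continuous boundary values for all $1\le p<\infty$, and free boundary values for $1\le p<2$.

## 1. Results

A *Jordan domain* is a bounded planar domain whose boundary consists of finitely many disjoint Jordan curves. These curves may be non-rectifiable or have positive area.

For Jordan domains $X,Y$, let $\mathcal H$ be the set of orientation-preserving homeomorphisms of $X$ onto $Y$, and let $\mathcal H^p=\mathcal H\cap W^{1,p}(X,\mathbb R^2)$. For $f\in\mathcal H^p\cap C(\overline X)$ put
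$$\mathcal H^p_f=\{h\in\mathcal H^p\cap C(\overline X):h=f\text{ on }\partial X\}.$$
The boundary map $f|_{\partial X}$ is monotone, but it may collapse arcs.

### Previous results

- De Philippis and Pratelli [DP] treated $X=Y=(0,1)^2$, $f=\mathrm{id}$ and $1\le p<\infty$. They proved that weak and strong limits coincide and are characterised by a no-crossing condition. Their Remark 1.5 extends this to bi-Lipschitz domains and data, and leaves monotone boundary data open.
- Campbell [C2] found three further characterisations, again for the square with identity boundary values.
- Iwaniec and Onninen [IO1] proved that weak and strong limits of $\mathcal H^p$ coincide for Lipschitz domains and $p\ge2$. A normalisation is needed when $p=2$ and the domains are simply connected.
- In [IO2] they approximated continuous monotone $W^{1,p}$ maps, $p>1$, onto a Lipschitz target by homeomorphisms with the same boundary values. They had asked about approximating monotone maps between general planar domains in [IO0, Question 1.2].

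To my knowledge, the equality of weak and strong limits was not known for arbitrary Jordan targets for any $p$. For $p<2$, where limits can be discontinuous, it was not known for free or general prescribed boundary values, even between discs.

### New results

Let $G(\ell,a)=a+\big((\ell\mathbb Z\times\mathbb R)\cup(\mathbb R\times\ell\mathbb Z)\big)$. A *chord* is a component of the intersection of $X$ with a line of this grid. We use representatives of Sobolev maps that are absolutely continuous on the chords of almost every horizontal and vertical line.

**Definition.** A map $u\in W^{1,1}(X,\mathbb R^2)$ is *non-crossing* if, for every $\ell>0$ and almost every $a$, some sequence $h_n\in\mathcal H$ converges to $u$ uniformly on each chord of $G(\ell,a)$.

This is a grid version of the condition in [DP]; compare [C2]. The $h_n$ need not be Sobolev maps and satisfy no boundary condition.

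**Theorem A (prescribed boundary values).** *Let $X,Y$ be Jordan domains, $1\le p<\infty$ and $f\in\mathcal H^p\cap C(\overline X)$. For $u\in W^{1,p}(X,\mathbb R^2)$ the following are equivalent.*

1. *$u$ is a strong $W^{1,p}$ limit of $C^\infty$ diffeomorphisms in $\mathcal H^p_f$.*
2. *$u$ is a weak $W^{1,p}$ limit of a sequence in $\mathcal H^p_f$.*
3. *$u$ is non-crossing and $u-f\in W^{1,p}_0(X,\mathbb R^2)$.*

**Theorem B (free boundary values).** *Let $X,Y$ be Jordan domains and $1\le p<2$. For $u\in W^{1,p}(X,\mathbb R^2)$ the following are equivalent.*

1. *$u$ is a strong $W^{1,p}$ limit of $C^\infty$ diffeomorphisms in $\mathcal H^p$ that extend to homeomorphisms $\overline X\to\overline Y$.*
2. *$u$ is a weak $W^{1,p}$ limit of a sequence in $\mathcal H^p$.*
3. *$u$ is non-crossing.*

In both settings, the weak sequential closure therefore equals the strong closure. Indeed, if $u_j\rightharpoonup u$ with $u_j$ in the strong closure, then homeomorphisms within distance $1/j$ of $u_j$ also converge weakly to $u$.

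By Youngs' theorem [Y], orientation-preserving monotone maps between the closures of homeomorphic Jordan domains are non-crossing. So Theorem B answers [IO0, Question 1.2] for all Jordan domains when $1\le p<2$. For $p\ge2$, Theorem A answers it whenever one $W^{1,p}$ homeomorphism has the given boundary values.

Theorem B is false for $p=2$. As is well known, Möbius maps of the disc can converge weakly to a constant, while every map in $\mathcal H^2$ has $\int|Dh|^2\ge2\pi$. I make no claim about free boundary values for $p>2$. I also do not address which boundary maps extend to some $f$; for the disc see [KOX].

### Method

In the interior we follow [HP, DP]: we straighten the image of a grid and fill in the squares. The new work is at the boundary.

To glue the interior map to $f$, we squeeze the two maps to opposite sides of a closed geodesic in a collar of $\partial Y$. These squeezes are almost $1$-Lipschitz, however irregular $\partial Y$ is. For free boundary values we instead cover a neighbourhood of $\partial Y$ by conformal maps defined on a set of small area.

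## 2. Filling and straightening

Matrices carry the Frobenius norm, $\operatorname{len}$ denotes length, and $C$ depends at most on $p$. We use the following published results.

- **(S)** Every $h\in\mathcal H^p\cap C(\overline X)$, $1\le p<\infty$, is a strong limit of $C^\infty$ diffeomorphisms in $\mathcal H^p_h$ [IKO, HP, C1].
- **(K)** An $L$-Lipschitz embedding of the unit circle extends to a $CL$-Lipschitz homeomorphism of the plane [K].
- **(N)** For every matrix $M$ and $\theta>0$ there is $\delta>0$ with the following property. A piecewise linear embedding $\varphi$ of $\partial[0,1]^2$ with $\int|\varphi'-M\tau|^p<\delta$, where $\tau$ is the unit tangent, extends to a piecewise affine embedding $g$ of the square with $\int|Dg-M|^p<\theta$. See [DP, §2.2], based on [HP, C1]. The case $\det M<0$ follows by reflection.
- **(GH)** In a simply connected Jordan domain, the hyperbolic geodesic between two boundary points is at most $C$ times as long as either boundary arc between them [GH].
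- **(T)** If a convex polygon has a topological triangulation whose boundary vertices are its corners, then some homeomorphism fixing its boundary makes all edges straight. This is Tutte's theorem; see [F].

We also use the Schoenflies and Carathéodory theorems. An embedded finite graph can be made polygonal by a homeomorphism of the plane arbitrarily close to the identity [M].

**Lemma 1.** *Let $Q$ be a convex polygon of diameter at most $10\ell$ containing a disc of radius $\ell/10$. Let $\varphi:\partial Q\to\mathbb R^2$ be an embedding of finite length $L$. In each of the following cases, $\varphi$ extends to a Sobolev embedding $g$ of $Q$ with the stated bound.*

*(a) If $\varphi$ is Lipschitz, then $\int_Q|Dg|^p\le C\ell\int_{\partial Q}|\varphi'|^p$.*

*(b) If $p<2$, then $\int_Q|Dg|^p\le C\ell^{2-p}L^p$.*

*(c) Let $Q$ be a square of side $\ell$, let $M$ be a matrix, and let $\varepsilon,\theta>0$. Suppose that on each side $e=[x,x+\ell\tau]$ the map $\varphi$ is polygonal, has constant speed, and satisfies*
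$$|\varphi(x+\ell\tau)-\varphi(x)-\ell M\tau|\le\varepsilon\ell,\qquad \operatorname{len}\varphi(e)\le(|M\tau|+\varepsilon)\ell .$$
*Then $\int_Q|Dg-M|^p\le\ell^2(\theta|M|^p+C_\theta\varepsilon^p)$, with $C_\theta$ depending only on $\theta$ and $p$.*

*Proof.* Scale to $\ell=1$. For (a) and (b), a bi-Lipschitz change of variables makes $Q$ the unit disc. Write $\varphi(e^{it})=\varphi_0(e^{i\vartheta(t)})$, where $\varphi_0$ has constant speed and $\vartheta$ is increasing. Let $g_0$ be the $CL$-Lipschitz extension of $\varphi_0$ given by (K).

For (a), take $g(re^{it})=g_0(re^{i\vartheta(t)})$. Then $|Dg|\le C(L+|\varphi'(e^{it})|)$, which gives the bound.

For (b), following [KO], take $g=g_0\circ v$, where $v$ is the harmonic extension of $e^{i\vartheta}$. This is a homeomorphism by the Radó–Kneser–Choquet theorem. Integration by parts gives $|Dv(z)|\le C\int|z-e^{it}|^{-1}d\vartheta(t)$, so $\|Dv\|_p\le C$ for $p<2$.

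For (c), we have $|\varphi'|\le|M|+\varepsilon$. Expanding the square gives
$$\int_e|\varphi'-M\tau|^2\le4\varepsilon|M|+\varepsilon^2 .$$
By compactness, $\delta$ in (N) can be chosen uniformly over $|M|=1$. So there is $\varepsilon_0(\theta)>0$ such that (N) applies to $\varphi/|M|$ when $\varepsilon\le\varepsilon_0|M|$. Otherwise $|M|<\varepsilon/\varepsilon_0$, and (a) gives the bound. ∎

**Lemma 2.** *Let $\Gamma$ be a finite simple graph and let $w:\Gamma\to\mathbb R^2$ be continuous, of finite length on each edge. Suppose embeddings $k_n:\Gamma\to\mathbb R^2$ converge uniformly to $w$. Then there are homeomorphisms $\Xi_n$ of the plane, converging uniformly to the identity, such that for each edge $e$ the arc $\Xi_nk_n(e)$ is polygonal and*
$$\limsup_n\operatorname{len}\Xi_nk_n(e)\le\operatorname{len}(w|_e).$$

*Proof.* Fix a small $\eta>0$. Since $w(\Gamma)$ has finite length, there is a grid $\mathcal G$ of mesh $\eta$ such that $S=w(\Gamma)\cap\mathcal G$ is finite and contains neither a grid vertex nor the image of a vertex of $\Gamma$. We may assume that $k_n(\Gamma)$ is polygonal and in general position with respect to $\mathcal G$.

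Fix a small $r>0$. For large $n$, whenever $k_n(x)\in\mathcal G$, both $k_n(x)$ and $w(x)$ lie within $r$ of one point of $S$.

Subdivide $k_n(\Gamma)$ at its crossings with $\mathcal G$, and call the resulting edges *strands*. On the boundary of a grid square, mark the corners, the crossings, and one further point between any two consecutive ones. Move the marked points slightly into strictly convex position and extend conically from the centre. This is a piecewise affine map onto a convex polygon, with bi-Lipschitz constant as close to $1$ as we wish.

In that polygon, the strands and the boundary form a simple graph. Complete it to a triangulation, apply (T), and map back. Doing this in every square gives a homeomorphism that preserves each square and fixes $\mathcal G$. Each strand is now polygonal, of length at most $1+\eta$ times the distance between its endpoints.

An edge $e$ has three kinds of strands.

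- At most two strands contain a vertex of $\Gamma$. Each has length at most $2\eta$.
- A strand may join crossings $k_n(x),k_n(x')$ near different points of $S$. If $r$ is small, its length is at most $(1+\eta)^2|w(x)-w(x')|$. These strands have total length at most $(1+\eta)^2\operatorname{len}(w|_e)$.
- Every other strand lies within $4r$ of $S$.

Finally compose with $(y_1,y_2)\mapsto(\chi(y_1),\chi(y_2))$, where $\chi$ is piecewise linear with $\chi(0)=0$. Give $\chi$ a small positive slope on the $4r$-neighbourhood of the coordinates of points of $S$, and slope $1$ elsewhere. This homeomorphism is $1$-Lipschitz and moves points by at most $Cr\,\#S\le\eta$. If the slope is small enough, the strands of the third kind acquire total length at most $\eta$.

We have moved points by at most $C\eta$ and obtained lengths at most $(1+\eta)^2\operatorname{len}(w|_e)+5\eta$. Let $\eta\to0$ slowly as $n\to\infty$. ∎

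## 3. Grid polygons

Let $D$ be a Jordan domain. A *core* of $D$ is a closed Jordan domain $Z\subset D$ such that $\overline D\setminus\operatorname{int}Z$ is a disjoint union of closed annuli, each bounded by one curve of $\partial Z$ and one of $\partial D$.

An annulus is *$\omega$-thin* if each of its points lies on a path in the annulus, of diameter less than $\omega$, joining its two boundary curves. A core is $\omega$-thin if its annuli are.

Conformal coordinates near the boundary curves give embeddings $\overline D\to D$ arbitrarily close to the identity. Their images are smooth, arbitrarily thin cores containing any given compact subset of $D$ in their interior. We call these embeddings *shrinkings*.

Fix a base point in $D$ and a grid $G(\ell,a)$. Let $P$ be the union of the closed grid squares in $D$ that can be reached from the base point by a chain of such squares, consecutive ones sharing a side.

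Each grid edge in $\partial P$ belongs to exactly one square not in $P$, its *outer square*. An outer square is not contained in $D$. A *run* is a maximal sequence of consecutive edges of $\partial P$ with the same outer square.

**Lemma 3.** *For small $\ell$ and almost every $a$, the following hold.*

*(a) $P$ is a core. As $\ell\to0$, it exhausts $D$ and becomes arbitrarily thin, uniformly in $a$.*

*(b) Each run has at most three edges. Both the interior and the boundary of each outer square $Q$ meet $\partial D$. Two different runs with outer square $Q$ cannot be joined by an arc in $\overline D$ whose interior lies in $\operatorname{int}Q$.*

*(c) Each run carries a* tent: *a closed triangle whose base is an edge of the run and whose apex lies on $\partial D$, in the interior of the outer square. Apart from its apex, the tent lies in $D$. Different tents are disjoint outside $P$.*

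*Proof.* For almost every $a$, each square that meets $\mathbb R^2\setminus D$ meets it in its interior. Indeed, failure requires either a grid vertex in this set that is not a density point, or a grid line at a local extreme value of a coordinate on this set. There are only countably many such values.

For small $\ell$, the set $P$ contains any given smooth $\omega$-thin core. Hence each component $W$ of $\mathbb R^2\setminus P$ contains at most one component of $\mathbb R^2\setminus\overline D$. It contains the interior of an outer square, so it contains exactly one, say $O_W$. Every open outer square in $W$ meets $O_W$.

Suppose that, among the four squares at a vertex, exactly two diagonal ones belong to $P$. A loop in $P$ then separates the other two. These outer squares meet different components of $\mathbb R^2\setminus\overline D$, which is impossible for small $\ell$. So $\partial P$ consists of disjoint Jordan polygons, and $P$ is a core.

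For thinness, take the path through a given point supplied by the fixed thin core. Follow it in both directions, stopping on reaching $P$. If the outward part is stopped, continue to $\partial D$ by a segment in an outer square. Thus $P$ is $(\omega+2\ell)$-thin.

The first two claims of (b) hold because $O_W$ meets $\operatorname{int}Q$ but is too large to lie in $Q$. Two different runs of $Q$ must be opposite sides of $Q$. An arc as in (b) would be a crosscut of $W$ missing $O_W$. Each of the two arcs into which it divides $\partial W$ contains an edge whose outer square is not $Q$. So the connected set $O_W$ would meet both sides of the crosscut, a contradiction.

For (c), take the triangle spanned by an edge of the run and a point of $\partial D\cap\operatorname{int}Q$. Choose as apex a point of $\partial D$ in this triangle with least height above the edge. Disjointness follows from (b). ∎

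Let $P^+$ be the union of $P$ and its tents. Attach an abstract collar to $P$ along $\partial P\times\{0\}$:
$$\widehat P=P\cup(\partial P\times[0,\ell]).$$
Let $P_0$ be the union of the squares of $P$ that miss $\partial P$. There are piecewise affine, locally $C$-bi-Lipschitz homeomorphisms
$$T:P\to\widehat P,\qquad T^+:P^+\to\widehat P,\tag{1}$$
both equal to the identity on $P_0$. The first satisfies $T(x)=(x,\ell)$ on $\partial P$. The second sends each apex to a point $(x,\ell)$ with $x$ in the base of its tent.

To construct $T^{-1}$, move each grid vertex of $\partial P$ into $P$ by $\ell/10$ in the maximum norm, diagonally at corners. Map the collar onto the vacated strip.

For $T^+$, consider the triangle spanned by the base of a tent and the centre of the adjacent square of $P$. Compress the union of this triangle and the tent onto the triangle, by moving the apex towards that centre until it reaches the base. The two affine pieces are uniformly bi-Lipschitz, even for flat tents. Then apply $T$.

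## 4. Squeezing towards a closed geodesic

Call a loop in a planar annulus *essential* if it has nonzero winding number around the hole.

**Lemma 4.** *Let $Z$ be a smooth core of $Y$. Each annulus $A$ of $\overline Y\setminus\operatorname{int}Z$ contains a shortest essential loop. Any choice of these loops bounds a closed Jordan domain $H$ with $Z\subset H\subset\overline Y$. There are diffeomorphisms $\Theta$ of the plane, arbitrarily $C^1$-close to the identity and equal to it near $Z$, such that $\Theta(H)\subset Y$.*

*Proof.* A shortest loop $\gamma$ exists by Arzelà–Ascoli. It is simple, since otherwise it splits into two shorter loops, one of them essential.

Let $y\in\gamma$. Choose a small disc $U$ around $y$ that misses one component of $\mathbb R^2\setminus A$ and does not contain the whole hole. Let $V$ be the open side of $\gamma$ containing the other component. Choose a subarc $\gamma'\subset U$ and a smaller disc $U'$ around $y$ with $\gamma\cap U'\subset\gamma'$.

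Suppose a segment with endpoints in $V\cap U'$ leaves $\overline V$. It then contains an open subsegment outside $\overline V$ with endpoints on $\gamma'$. This subsegment lies in $A$. Substituting it for the corresponding part of $\gamma'$ gives a shorter loop, which is essential because the change takes place in $U$. This is impossible, so $V\cap U'$ is convex.

Hence $\gamma$ is locally a Lipschitz graph. Take a smooth compactly supported vector field $\nu$ pointing transversally into $H$ along $\partial H$. Let $0\le\chi\le1$ be smooth, equal to $0$ near $Z$ and to $1$ near $\partial Y$.

For small $\varepsilon>0$, put $\Theta=\mathrm{id}+\varepsilon\chi\nu$. It sends points of $H$ with $\chi>0$ into $\operatorname{int}H\subset Y$. The other points of $H$ already lie in $Y$ and are fixed. ∎

**Lemma 5.** *Let $Z$ be a smooth $\omega$-thin core of $Y$, with $\omega$ small depending only on $Y$. Let $E_n:\overline Y\to\mathbb R^2$ be embeddings converging uniformly to the identity, with smooth images $\overline Y_n$. Let $0<\delta<1$. For infinitely many $n$, the set $Z$ is a core of $Y_n$ and the following hold.*

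*(a) Each annulus $A_n$ of $\overline Y_n\setminus\operatorname{int}Z$ carries a smooth function $s:A_n\to\mathbb R/\Lambda\mathbb Z$, where $\Lambda\ge c(Y)>0$. It satisfies $|\nabla s|\le2$ and restricts to a homeomorphism on each boundary curve. Its fibres are arcs of diameter at most $C\omega$ joining these curves.*

*(b) There are embeddings*
$$R:\overline Y_n\to Y,\qquad B:\overline Y\setminus\operatorname{int}Z\to\overline Y$$
*that increase lengths by a factor of at most $1+\delta$. They satisfy $R=\mathrm{id}$ on $Z$, $|R-\mathrm{id}|\le C\omega$, and $B=\mathrm{id}$ near $\partial Y$. Their images are disjoint. The rest of $\overline Y$ consists of one open annular band for each $A_n$, lying between $R(A_n\cap\partial Y_n)$ and $B(A_n\cap\partial Z)$.*

*(c) Let $z_i\in A_n\cap\partial Y_n$ and $z_i'\in A_n\cap\partial Z$, for $1\le i\le N$. Suppose their $s$-values have real lifts with*
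$$\sigma_1<\dots<\sigma_N<\sigma_1+\Lambda,\qquad\sigma'_1<\dots<\sigma'_N<\sigma'_1+\Lambda.$$
*Then disjoint arcs across the band join $R(z_i)$ to $B(z_i')$, with lengths at most $2|\sigma_i-\sigma_i'|+\delta$.*

*Proof.* By continuity of winding numbers, every compact subset of $Y$ lies in $Y_n$ for large $n$, and $Z$ is a core of $Y_n$. It is $2\omega$-thin for large $n$. To see this, apply $E_n$ to the given short paths and correct them near the smooth curves $\partial Z$ by normal projection.

*Coordinates.* Solve $\Delta\rho=1$ in $A_n$ with $\rho=0$ on $\partial A_n$. Then $\rho\le0$, and the outer normal derivative $\partial_\nu\rho$ is positive by Hopf's lemma. Define $\lambda$ by
$$\log\lambda=\tfrac1n e^{K\rho},\qquad K>0.$$
Then $1\le\lambda\le e^{1/n}$ and $\Delta\log\lambda>0$, so the metric $\lambda|dy|$ has negative curvature. On the boundary, $\partial_\nu\log\lambda=K\partial_\nu\rho/n$. For large $K$, the boundary is therefore strictly convex in this metric.

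A shortest essential loop $\gamma_n$ for this metric is a simple closed geodesic in the interior of $A_n$. Let $\Lambda$ be its length. Nonpositive curvature and convexity of the boundary imply that the normal geodesics to $\gamma_n$ foliate $A_n$ and meet its boundary transversally. They give global Fermi coordinates:
$$A_n=\{(s,t):s\in\mathbb R/\Lambda\mathbb Z,\ -a(s)\le t\le b(s)\},\qquad\lambda^2|dy|^2=J^2ds^2+dt^2 .$$
Here $a,b$ are smooth and positive, $\{t=-a(s)\}\subset\partial Z$, and $|t|$ is the $\lambda$-distance to $\gamma_n$. The Jacobi equation gives $J\ge1=J(s,0)$. In particular $|\nabla s|\le\lambda\le2$.

By thinness, every point of $A_n$ is within $2\omega$ of $\gamma_n$. Hence $\Lambda\ge\operatorname{diam}\gamma_n\ge c(Y)>6\omega$.

*The fibres are small.* Fix $x\in A_n$ and let $\zeta$ be the fibre segment from $x$ to $\gamma_n$. It is a $\lambda$-shortest path to $\gamma_n$. Take a circle centred at $x$, of radius $r\in(2\omega,3\omega)$, transversal to $\partial A_n$. By thinness, a path in $A_n$ inside this circle joins $x$ to $\gamma_n$.

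Consider a component $I$ of the intersection of the circle with $A_n$.

- If $I$ meets $\gamma_n$, then minimality shows that after reaching $I$ the path $\zeta$ has at most $4\pi r$ of length left.
- Otherwise $I$ is an arc cutting off a disc from $A_n$ that contains neither $x$ nor any point of $\gamma_n$. The part of $\zeta$ between its first and last visits to $I$ has length at most $4\pi r$. After the last visit, $\zeta$ is back on the side of the circle from which it came.

Thus $\zeta$ stays within $(1+4\pi)r$ of $x$. This proves (a).

*Moving the geodesics into $Y$.* Push a shortest loop from Lemma 4 by a diffeomorphism $\Theta$ as in that lemma. The result is an essential loop in $A_n$ for large $n$. Since $\Theta$ can be arbitrarily $C^1$-close to the identity, $\limsup\operatorname{len}\gamma_n$ is at most the minimal length in Lemma 4.

Along a subsequence, the loops $\gamma_n$ therefore converge uniformly to shortest essential loops in the annuli of $\overline Y\setminus\operatorname{int}Z$. Fix $\Theta$ as in Lemma 4 for these limit loops. It maps a neighbourhood of $H$ into $Y$. For large $n$, and then for small $\kappa>0$, we get
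$$\Theta\big(Z\cup\{t\le2\kappa\}\big)\subset Y,$$
where $\{t\le2\kappa\}$ is taken in all the annuli. We also require $2\kappa<\min a$ and $2\kappa<\min b$.

*The squeezes.* Define two maps $\alpha,\beta$ that preserve $s$.

- The map $\alpha$ fixes $Z\cup\{t\le-2\kappa\}$ and sends $[-2\kappa,b(s)]$ affinely onto $[-2\kappa,-\kappa]$.
- The map $\beta$ sends $[-a(s),2\kappa]$ affinely onto $[\kappa,2\kappa]$.

Wherever these maps move points, the new $t$-coordinate has differential $O(\kappa)$, and $J=1+O(\kappa)$ at the image point. Since $J\ge1$ at the original point, they increase $\lambda$-lengths by a factor of at most $1+O(\kappa)$.

Put $R=\Theta\circ\alpha$. Put $B=\Theta\circ\beta\circ\Theta^{-1}$ on $\Theta(\{t\le2\kappa\})$ and $B=\mathrm{id}$ elsewhere. The bands are the sets $\Theta(\{|t|<\kappa\})$. Choosing first $\Theta$ close to the identity, then $n$ large, then $\kappa$ small gives (b).

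For (c), apply $\Theta$ to the coordinate segments from $(\sigma_i,-\kappa)$ to $(\sigma_i',\kappa)$. ∎

## 5. Proof of the theorems

In both theorems, (1) trivially implies (2).

### (2) implies (3)

Let $h_j\rightharpoonup u$. The maps are uniformly bounded, so $h_j\to u$ in $L^1(X)$. Their gradients are equi-integrable, so $\sup_j\int_X\Psi(|Dh_j|)<\infty$ for some nonnegative increasing superlinear $\Psi$.

Put $\varepsilon_j=\|h_j-u\|_1+1/j$. For fixed $\ell$ and almost every $a$, Fubini's theorem and Fatou's lemma give
$$\liminf_j\int_{G(\ell,a)\cap X}\Big(\Psi(|Dh_j|)+\varepsilon_j^{-1}|h_j-u|\Big)<\infty .$$
A subsequence is then equicontinuous on each chord and converges there to $u$ in $L^1$, hence uniformly. So $u$ is non-crossing.

In Theorem A we also have $h_j-f\in W_0^{1,p}$, and this space is weakly closed.

### (3) implies (1)

In Theorem A, we may assume by (S) that $f$ is a diffeomorphism in $X$. In Theorem B, omit all terms containing $f$.

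**Step 1: the grid.** Choose continuous compactly supported matrix fields $M_m\to Du$ in $L^p(X)$. Choose $\ell_m\to0$ so that the oscillation of $M_m$ on squares of side $\ell_m$ tends to $0$. Set
$$\Phi_m=|Du-M_m|^p+\mathbf 1_{\{\operatorname{dist}(\cdot,\partial X)<10\ell_m\}}\big(1+|Du|^p+|Df|^p\big).$$
Then $\int_X\Phi_m\to0$.

We now drop the index $m$. The symbol $o(1)$ refers to $m\to\infty$. The auxiliary index $n$ below is always taken sufficiently large depending on $m$.

The mean over $a\in[0,\ell]^2$ of $\ell\int_{G(\ell,a)\cap X}\Phi$ is $2\int_X\Phi$. So we can choose a grid $G$ with
$$\ell\int_{G\cap X}\Phi=o(1).\tag{2}$$
We also require the following properties, which hold for almost every $a$.

- Lemma 3 applies to $X$.
- The map $u$ is absolutely continuous on each chord, with derivative $Du\,\tau$, and agrees there with its Sobolev trace.
- Some $h_n\in\mathcal H$ converge to $u$ uniformly on each chord.
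- In Theorem A, $u-f$ tends to $0$ at both ends of each chord.

Let $P\subset X$ be the grid polygon. Number the runs cyclically on each boundary curve, so that run $i$ goes from $v_i$ to $v_{i+1}$. Let $Q_i$ be its outer square, and put
$$L_i=\ell+\int_{\partial Q_i\cap X}(|Du|+|Df|).$$
Each square is the outer square of at most two runs. Hölder's inequality and (2) give
$$\sum_i\ell^{2-p}L_i^p=o(1).\tag{3}$$

**Step 2: the interior map.** Let $\mu_i:[0,1]\to\partial Q_i$ start at $v_i$, move away from run $i$, and stop at its first point $\xi_i\in\partial X$. Let $P^*$ be $P$ with an abstract edge, called a *leg*, attached at each $v_i$. Let $\Gamma$ be the graph formed by the legs and the grid edges of $P$.

Define $w:\Gamma\to\overline Y$ to be $u$ on the grid edges and $u\circ\mu_i$ on leg $i$. Let $y_i$ be its limit at the tip of that leg. In Theorem A we have $y_i=f(\xi_i)$.

For each $n$, push $\mu_i((0,1))$ slightly into $X\cap\operatorname{int}Q_i$, by an amount tending to zero at both ends. Make the push so small that the values of $h_n$ change by less than $1/n$. By Lemma 3(b), the resulting half-open arcs are disjoint. Their images under $h_n$ leave every compact subset of $Y$.

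Take a shrinking $e_n$ of $Y$ within $1/n$ of the identity. Choose it so that $e_n(Y)$ contains $h_n(P)$ and these image arcs up to parameter $1-1/n$. Stop each image arc at its first point on $e_n(\partial Y)$ and rescale its parameter. This gives embeddings $k_n:P^*\to e_n(\overline Y)$ with $k_n\to w$ uniformly on $\Gamma$.

Apply Lemma 2. Then shrink $\Xi_ne_n(\overline Y)$ slightly to a smooth domain, stopping the legs in the same way. We obtain embeddings $E_n\to\mathrm{id}$ of $\overline Y$ with smooth images $\overline Y_n$, and orientation-preserving embeddings $\psi_n:P^*\to\overline Y_n$, such that:

- $\psi_n(P)$ is a core of $Y_n$, and exactly the tips are mapped to $\partial Y_n$;
- $\psi_n\to w$ at every vertex of $\Gamma$, so the images $z_i$ of the tips converge to $y_i$;
- each edge $e$ has polygonal image, and $\limsup_n\operatorname{len}\psi_n(e)\le\operatorname{len}(w|_e)$.

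For large $n$, the images of run $i$ and of leg $i$ therefore each have length at most $L_i$.

Reparametrise every edge with constant speed. For a square $Q$ of $P$, let $M_Q$ be the value of $M$ at its centre, and put
$$\varepsilon_Q=\ell+\ell^{-1}\int_{\partial Q}|Du-M_Q|.$$
For large $n$, Lemma 1(c) applies on every $Q$. Use it to redefine $\psi_n$ inside $Q$. The image of $Q$ does not change, so $\psi_n$ remains an embedding.

By (2) and the choice of $\ell$, we have $\sum_Q\ell^2\varepsilon_Q^p=o(1)$ and $\sum_Q\int_Q|Du-M_Q|^p=o(1)$. In particular $\sum_Q\ell^2|M_Q|^p$ is bounded. Letting $\theta\to0$ sufficiently slowly in Lemma 1(c) gives $\|D\psi_n-Du\|_{L^p(P)}=o(1)$.

Also $|\psi_n-u|\le C\ell(|M_Q|+\varepsilon_Q)$ on $\partial Q$. The Poincaré inequality on each square now gives
$$\|\psi_n-u\|_{W^{1,p}(P)}=o(1).\tag{4}$$

In each of the next two steps we construct $F\in\mathcal H^p\cap C(\overline X)$ with
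$$F=R\circ\psi_n\ \text{ on }P_0,\qquad\int_{X\setminus P_0}|DF|^p=o(1).\tag{5}$$
Here $R$ comes from Lemma 5 with $\delta=\ell$ and $\omega=o(1)$.

**Step 3A: prescribed boundary values.** Precompose $f$ with a uniformly bi-Lipschitz map that rounds the corners of $P$ and is supported in tiny discs around them. Keep the name $f$. Then $Z=f(P)$ is a smooth core of $Y$. If the discs are small enough, then $\operatorname{len}(f\circ\mu_i)\le L_i$ and
$$\ell\int_{\partial P}|\partial_\tau f|^p+\int_{X\setminus P}|Df|^p=o(1).\tag{6}$$
By Lemma 3(a) and uniform continuity of $f$, the core $Z$ is $o(1)$-thin. Apply Lemma 5.

Fix a boundary curve of $P$, with runs $1,\dots,N$, and put $z_i'=f(v_i)$. Since $z_i\to f(\xi_i)$, the points $z_i$ and $z_i'$ lie on the two boundary curves of the same annulus $A_n$.

*Claim.* For large $n$ there is a path $\zeta_i$ in $A_n$ from $z_i'$ to $z_i$, of diameter $o(1)$ uniformly in $i$, along which a lift of $s$ changes by at most $3L_i$.

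Choose a closed disc $\Delta$ centred at $y_i$, of radius $r\le\ell/20$, disjoint from $Z$. The set $\overline Y$ is locally path connected. So we can fix $q=f(\mu_i(t_0))$, with $t_0<1$ close to $1$, such that for large $n$ a path in $\overline Y$ within $r/2$ of $y_i$ joins $q$ to $E_n^{-1}(z_i)$. Apply $E_n$ to this path and prefix the segment $[q,E_n(q)]$. The result is a path from $q$ to $z_i$ in $A_n\cap\Delta$.

Every fibre of $s$ meeting this path reaches $Z$, and so meets $\partial\Delta$. Hence the image of the path under $s$ lies in $s(A_n\cap\partial\Delta)$. This set has measure at most $4\pi r\le\ell<\Lambda$. So a lift of $s$ changes by at most $\ell$ along the path.

Precede the path by $f\circ\mu_i|_{[0,t_0]}$, which lies in $A_n$ for large $n$ and changes $s$ by at most $2L_i$. The diameter bound follows from uniform continuity of $f$. This proves the claim.

Both $f$ and $\psi_n$ preserve orientation. After possibly reversing the sign of $s$, both $s(z_i')$ and $s(z_i)$ are in increasing cyclic order. Choose increasing lifts $\sigma_i'$ of $s(z_i')$ with $\sigma'_{i+N}=\sigma'_i+\Lambda$. Continue them along $\zeta_i$ to lifts $\sigma_i$ of $s(z_i)$. Then $|\sigma_i-\sigma_i'|\le3L_i$.

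We check that the $\sigma_i$ increase. The path from $z_i$ to $z_{i+1}$ formed by $\zeta_i$, the image of run $i$ under $f$, and $\zeta_{i+1}$ has diameter $o(1)$. The fibres also have diameter $o(1)$, so this path misses some fibre. Hence $|\sigma_{i+1}-\sigma_i|<\Lambda$.

Let $d_i\in(0,\Lambda)$ be the cyclic gap from $s(z_i)$ to $s(z_{i+1})$. Then $\sigma_{i+1}-\sigma_i$ equals $d_i$ or $d_i-\Lambda$. Over one period, both the differences and the gaps sum to $\Lambda$. So every difference equals $d_i>0$.

Lemma 5(c) now extends the images of the legs under $R\circ\psi_n$ to disjoint arcs from $R\psi_n(v_i)$ to $Bf(v_i)$, of length at most $CL_i$. These arcs cut the annuli between $R\psi_n(\partial P)$ and $Bf(\partial P)$ into Jordan quadrilaterals, one for each run.

Define $\widehat F$ on $\widehat P$ as follows.

- On $P$, put $\widehat F=R\circ\psi_n$.
- For $x\in\partial P$, put $\widehat F(x,\ell)=Bf(x)$.
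- Map $\{v_i\}\times[0,\ell]$ onto the $i$-th arc with constant speed.
- Fill each rectangle $(\text{run }i)\times[0,\ell]$ by Lemma 1(a).

By (3) and (6), the collar has total $p$-energy $o(1)$. With $T$ as in (1), set
$$F=\widehat F\circ T\ \text{ on }P,\qquad F=B\circ f\ \text{ on }\overline X\setminus P.$$
The two definitions agree on $\partial P$, and $F\in\mathcal H_f^p$. Since $|X\setminus P_0|=o(1)$, estimates (4) and (6) give (5).

**Step 3B: free boundary values, $p<2$.** Apply Lemma 3 to $Y$, with a mesh $\eta$ that is very small compared with $\ell$. Round the corners of that polygon to get a smooth $o(1)$-thin core $Z$.

In each tent of $Y$, call the segment from the midpoint of the base to the apex a *spike*. The spikes are disjoint, have length at most $2\eta$, and join $\partial Z$ to $\partial Y$. Their consecutive feet are at most $7\eta$ apart along $\partial Z$.

Apply Lemma 5 and fix an annulus $A_n$, with tips $z_1,\dots,z_N$. The $s$-values of consecutive feet are at most $14\eta$ apart. Start after the largest gap between the $s(z_i)$, which is at least $\Lambda/N$. Assign to each tip in turn the first foot beyond both that tip and the previously assigned foot.

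This gives feet $z_i'$ with $|\sigma_i-\sigma_i'|\le14N\eta$. Since $N$ does not depend on $\eta$ and $\Lambda\ge c(Y)$, we may assume $14N\eta<\min(\ell,\Lambda/N)$. The lifts then satisfy the hypothesis of Lemma 5(c).

Extend the image of leg $i$ under $R\circ\psi_n$ across the band, and then along the image under $B$ of the chosen spike. We obtain disjoint arcs of length at most $CL_i$ from $R\psi_n(v_i)$ to distinct points $b_i\in\partial Y$. They cut $Y\setminus R\psi_n(P)$ into simply connected Jordan domains $U_i$. Each $U_i$ is bounded by an arc of $\partial Y$ and an arc of length at most $C(L_i+L_{i+1})$, both joining $b_i$ to $b_{i+1}$.

Cut $U_i$ along its hyperbolic geodesic from $b_i$ to $b_{i+1}$. Let $U_i''$ be the part bounded by the arc of $\partial Y$, and let $U_i'$ be the other part. By (GH),
$$\operatorname{len}\partial U_i'\le C(L_i+L_{i+1}).$$

Now use the tents of $X$, with apexes $a_i$. The components of $X\setminus P^+$ are simply connected Jordan domains $X_i$, one between each pair $a_i,a_{i+1}$. On $X_i$, let $F$ be a conformal map onto $U_i''$ whose boundary extension sends $a_i,a_{i+1}$ to $b_i,b_{i+1}$. By orientation, it sends the arc of $\partial X$ to the arc of $\partial Y$. Conformality gives $\int_{X_i}|DF|^2=2|U_i''|$, so
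$$\int_{X\setminus P^+}|DF|^p\le(2|Y|)^{p/2}\,|X\setminus P|^{1-p/2}=o(1).$$

Divide the collar of $\widehat P$ into the trapezoids with vertices
$$(v_i,0),\quad(v_{i+1},0),\quad T^+(a_{i+1}),\quad T^+(a_i).$$
Each satisfies the shape hypothesis of Lemma 1. Map its boundary onto $\partial U_i'$, using $R\circ\psi_n$ on the bottom, the extended legs on the sides, and $F\circ(T^+)^{-1}$ on the top.

We have no control of the parametrisation of the top, but Lemma 1(b) needs none. It fills the trapezoids, with total $p$-energy $o(1)$ by (3). Together with $R\circ\psi_n$ on $P$, this defines $\widehat F$ on $\widehat P$.

Put $F=\widehat F\circ T^+$ on $P^+$. Then $F$ is a homeomorphism $\overline X\to\overline Y$. It belongs to $W^{1,p}$, because it is continuous and its Sobolev pieces are separated by finitely many segments. The estimates above and (4) give (5).

**Step 4: strong convergence.** Restore the index $m$. On $P_0$ we have $|F_m-\psi_n|\le C\omega=o(1)$ and $|DF_m|\le(1+\ell_m)|D\psi_n|$. The maps $F_m$ are uniformly bounded. Hence (4) and (5) give functions $g_m$ with
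$$F_m\to u\ \text{ in }L^p,\qquad|DF_m|\le g_m,\qquad g_m\to|Du|\ \text{ in }L^p.$$
In particular the gradients are equi-integrable, and $DF_m\rightharpoonup Du$ in $L^1$.

Let $V=Du/|Du|$, with $V=0$ where $Du=0$. The functions $g_m-\langle DF_m,V\rangle$ are nonnegative and their integrals tend to $0$. Thus $\langle DF_m,V\rangle\to|Du|$ in $L^1$. Consequently
$$|DF_m-Du|^2\le g_m^2-2|Du|\,\langle DF_m,V\rangle+|Du|^2\longrightarrow0\quad\text{in measure}.$$
The functions $g_m^p$ are equi-integrable, so Vitali's theorem gives $DF_m\to Du$ in $L^p$. This includes the case $p=1$.

Finally, (S) replaces each $F_m$ by a diffeomorphism with the same boundary values, within distance $1/m$ in $W^{1,p}$. This proves Theorems A and B. ∎
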